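\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Flexibility of triangle-free planar graphs\\ by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each vertex of a triangle-free planar graph has a list of four colors, with a nonnegative
weight on each color. We give a short self-contained proof that some coloring from these lists collects
at least a quarter of the total weight. The proof deletes one vertex of degree at most three at a time,
and needs neither discharging nor a decomposition into forests.
\end{abstract}

\section{Introduction}

When a scheduling task is expressed as a graph coloring problem, the vertices often like some of their
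admissible colors better than others. These wishes may be incompatible, and so one looks for a coloring
that grants a fixed share of them. Dvo\v{r}\'ak, Norin and Postle~\cite{DNP} formalized this as follows.

Let $G$ be a graph with a \emph{list assignment} $L$, that is, with a set $L(v)$ of colors at each vertex $v$.
An \emph{$L$-coloring} picks a color $\varphi(v)\in L(v)$ for each $v$ so that the ends of every edge get
different colors. A \emph{weighted request} $w$ gives a weight $w(v,c)\ge 0$ to each vertex $v$ and color
$c\in L(v)$; the sum of all these weights is denoted by $w(G,L)$. The graph $G$ with $L$ is
\emph{weighted $\eps$-flexible} if for every weighted request $w$, some $L$-coloring $\varphi$ satisfies
$$\sum_{v\in V(G)} w(v,\varphi(v))\ge \eps\cdot w(G,L).$$

It was asked in~\cite{DNP} whether one $\eps>0$ works for all triangle-free planar graphs with lists of
size four. We know of two earlier proofs that it does.
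\begin{itemize}
\item Dvo\v{r}\'ak, Masa\v{r}\'ik, Mus\'ilek and Pangr\'ac~\cite{DMMP} answered the question with
$\eps=2^{-186}$, using discharging and reducible configurations with up to $31$ vertices.
\item Cambie, Cames van Batenburg and Zhu~\cite{CCZ} recently obtained $\eps=1/4$ by a much shorter argument.
They partition the edges into two forests by the theorem of Nash-Williams~\cite{NW}, and then halve the lists
along each forest in turn. This gives four $L$-colorings that differ at every vertex, a \emph{list packing}
in the sense of~\cite{CCDK}.
\end{itemize}
We give a direct proof of the latter bound, and thus also of the main theorem of~\cite{DMMP}.

\begin{theorem}\label{thm-main}
Every triangle-free planar graph with an assignment of lists of size four is weighted $\frac14$-flexible.
\end{theorem}

A single vertex with four equally weighted colors shows that $1/4$ cannot be improved.

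Our proof stays close to the greedy proof that these graphs are colorable from lists of size four.
We delete a vertex of degree at most three, and if its degree is three, we join two of its neighbors.
The new ingredient is the kind of constraint carried by the edges, which we call a \emph{link}.
Two links compose to a link, and a pigeonhole argument suffices to put the deleted vertex back.
This one induction replaces both the theorem of Nash-Williams and the two rounds of halving
in~\cite{CCZ}, and the only fact we quote is the edge bound given by Euler's formula.
The saving is in the argument as a whole: the part of~\cite{CCZ} that follows the decomposition
into forests is itself very short.

Let us point out what is borrowed. The idea of giving the ends of an edge complementary halves of their
lists is from~\cite{CCZ}, and the passage from a packing to flexibility is known~\cite{KMMP,CCZ}.
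The reduction of a vertex of degree three is the inverse Henneberg move of rigidity theory, and the count
in Lemma~\ref{lemma-split} is the standard way of justifying it; see~\cite{Laman,NOP}.

\section{Flexibility and links}

From now on, all lists have size four. A \emph{pair} is a set of size two, so each list contains six pairs.
An \emph{ordering} at a vertex $v$ is a bijection $\sigma_v:\{1,2,3,4\}\to L(v)$; we think of $\sigma_v(i)$
as the color of $v$ in the $i$-th of four colorings.

A \emph{link} from $u$ to $v$ is an arbitrary bijection $f$ from the six pairs in $L(u)$ to the six pairs
in $L(v)$. The orderings $\sigma_u$ and $\sigma_v$ \emph{satisfy} $f$ if
$$f(\sigma_u(S))=\sigma_v(S)\quad\text{for at least one pair } S\subset\{1,2,3,4\}.$$
We regard $f^{-1}$ as the same link, read from $v$ to $u$; it is satisfied by the same orderings.
The following lemma explains the purpose of these definitions.

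\begin{lemma}\label{lemma-flex}
Let $G$ be a graph with an assignment $L$ of lists of size four. Suppose that however we place a link on each
edge of $G$, there are orderings at the vertices that satisfy all the links. Then $G$ with $L$ is weighted
$\frac14$-flexible.
\end{lemma}
\begin{proof}
For each edge $uv$, choose a bijection $\mu:L(u)\to L(v)$ that fixes every color of $L(u)\cap L(v)$, and place
on $uv$ the link $f(A)=L(v)\setminus\mu(A)$. Take orderings satisfying all these links, and let
$\varphi_i(v)=\sigma_v(i)$ for $i=1,\ldots,4$.

Consider an edge $uv$ and a pair $S$ with $f(\sigma_u(S))=\sigma_v(S)$. By the choice of $f$, each color common
to $L(u)$ and $L(v)$ lies in exactly one of $\sigma_u(S)$ and $\sigma_v(S)$. A color
$c=\sigma_u(i)=\sigma_v(i)$ would lie in both if $i\in S$, and in neither if $i\notin S$.
Hence there is no such color, and $\varphi_1,\ldots,\varphi_4$ are $L$-colorings.

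Together, they use each color of each list exactly once. For any weighted request $w$, their weights
therefore add up to $w(G,L)$, and one of them has weight at least $w(G,L)/4$.
\end{proof}

Next, we show that a link can be satisfied even when half of the ordering is prescribed.

\begin{lemma}\label{lemma-ext}
Let $f$ be a link from $u$ to $v$ and let $\sigma_u$ be an ordering at $u$. For all pairs
$S\subset\{1,2,3,4\}$ and $A\subset L(v)$, there is an ordering $\sigma_v$ such that $\sigma_v(S)=A$ and
$\sigma_u$ and $\sigma_v$ satisfy $f$.
\end{lemma}
\begin{proof}
Say that two pairs \emph{cross} if they share exactly one element. The four pairs $T$ that cross $S$ give four
distinct pairs $f(\sigma_u(T))$, while only two pairs in $L(v)$ do not cross $A$. So we can choose $T$ crossing
$S$ such that $B=f(\sigma_u(T))$ crosses $A$. Let $\sigma_v$ map the elements of $S\cap T$, $S\setminus T$ and
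$T\setminus S$ to those of $A\cap B$, $A\setminus B$ and $B\setminus A$, respectively, and the fourth index to
the fourth color. Then $\sigma_v(S)=A$ and $\sigma_v(T)=B=f(\sigma_u(T))$.
\end{proof}

\section{Triangle-free planar graphs}

It remains to verify the assumption of Lemma~\ref{lemma-flex}. Since the induction adds edges, we work in a
larger class, in which parallel edges are allowed. For a set $X$ of vertices of a multigraph $G$, let $e(X)$ be
the number of edges of $G$ with both ends in $X$. We call $G$ \emph{sparse} if $e(X)\le 2|X|-2$ for every
non-empty $X\subseteq V(G)$. In particular, a sparse multigraph has no loops.

\begin{lemma}\label{lemma-split}
Let $v$ be a vertex of degree three in a sparse multigraph $G$, and let $u_1$, $u_2$, $u_3$ be the other ends
of its edges (not necessarily distinct). Then at least one of the multigraphs $G-v+u_1u_2$ and $G-v+u_1u_3$
is sparse.
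\end{lemma}
\begin{proof}
Otherwise, there are sets $X\supseteq\{u_1,u_2\}$ and $Y\supseteq\{u_1,u_3\}$, not containing $v$, such that
$e(X)=2|X|-2$ and $e(Y)=2|Y|-2$ in $G$. As $X\cap Y\neq\emptyset$, we have $e(X\cap Y)\le 2|X\cap Y|-2$, and so
$$e(X\cup Y)\ge e(X)+e(Y)-e(X\cap Y)\ge 2|X\cup Y|-2.$$
Adding $v$ to $X\cup Y$ adds one vertex and three edges, which contradicts the sparsity of $G$.
\end{proof}

\begin{lemma}\label{lemma-main}
Let $G$ be a sparse multigraph with a list of size four at each vertex and a link on each edge. Then there are
orderings at the vertices that satisfy all the links.
\end{lemma}
\begin{proof}
We use induction on the number of vertices, the case $V(G)=\emptyset$ being trivial. Since
$|E(G)|<2|V(G)|$, some vertex $v$ has degree $d\le 3$. Let $u_1,\ldots,u_d$ be the other ends of its edges,
and let $f_i$ be the link on the $i$-th of these edges, read from $u_i$ to $v$.

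Suppose that $d\le 2$. Apply the induction hypothesis to $G-v$. If $d=0$, any ordering at $v$ will do.
Otherwise, choose any pair $S\subset\{1,2,3,4\}$ and let $A=f_1(\sigma_{u_1}(S))$.

Suppose that $d=3$. By Lemma~\ref{lemma-split} and symmetry, we can assume that $G-v+u_1u_2$ is sparse. Place the
link $f_2^{-1}\circ f_1$ on the new edge, and apply the induction hypothesis to this multigraph. As the new link
is satisfied, there is a pair $S$ such that $f_1(\sigma_{u_1}(S))=f_2(\sigma_{u_2}(S))$; let $A$ be this
common value.

In both cases, every ordering $\sigma_v$ with $\sigma_v(S)=A$ satisfies the links $f_i$ with $i<d$.
By Lemma~\ref{lemma-ext}, one of these orderings satisfies $f_d$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Euler's formula, a simple triangle-free planar graph with $n\ge 3$ vertices has at most $2n-4$ edges, and one
with $n\in\{1,2\}$ vertices has at most $n-1\le 2n-2$ edges. Applying this to induced subgraphs, we see that every
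triangle-free planar graph is sparse. The theorem follows from Lemmas~\ref{lemma-main} and~\ref{lemma-flex}.
\end{proof}

\end{document}
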